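\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf THE IMPROVEMENT AMBIGUITY\\[4pt]
OF THE STRESS TENSOR IN GAUSSIAN FLOWS\\[4pt]
AND THE ORIGIN OF THE RELATION $\Delta a'=\Delta c$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Anselmi proposed to fix the improvement terms of the stress tensor by extremizing the flow integral $\Delta a'$. He found, in examples, that the result equals $\Delta c$ once it is minimized over the trajectories. I solve this variational problem for free scalars with $2n+2$ derivatives and free spinors with $2n+1$ derivatives, in every dimension $d\geq3$ with $d>2n$. The Kaluza--Klein reduction of the conformal theory is stationary with respect to all improvement terms and all mass ratios, and a dimension-shift identity explains why it has $\Delta a'=\Delta c$. For scalars the stationary improvement is unique. It is a saddle point from six derivatives on, and an explicit flow shows that $\Delta c$ need not be the minimum over the trajectories.
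\end{abstract}

\section{Introduction}

A flat-space action does not determine its stress tensor, because non-minimal couplings to the curvature add improvement terms with arbitrary coefficients $\eta$. For a renormalization-group flow between two fixed points, Anselmi \cite{note} proposed to fix $\eta$ by extremizing the sum rules for the trace anomalies $a$ and $a'$.

Improvement terms that survive at a fixed point are already determined by conformal invariance. Those that vanish at both ends drop out of the sum rules for $\Delta a$. For them the criterion rests entirely on
\begin{equation}
\Delta a'=\frac{\pi^{\nu}(d+1)}{\Gamma(\nu+1)}\int d^dX\,|X|^d\,\langle\Theta(X)\,\Theta(0)\rangle,\qquad \nu=\frac d2, \label{flow}
\end{equation}
where $\Theta$ is the trace of the stress tensor and the correlator is taken at distinct points. I normalize $\Delta a'$ and the central charge $c$ to one for an ordinary real scalar. In $d=4$ they are 120 times the quantities of \cite{note}. The argument of \cite{note} in favor of the stationary value $\bar\eta$ is empirical: in the gaussian models that had been computed, the minimum of $\Delta a'(\bar\eta)$ over the trajectories is $\Delta c$.

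The equality $\Delta a'=\Delta c$ goes back to the ordinary massive scalar and fermion \cite{cfl}. It was tested on higher-derivative fields of low order in \cite{inv}, where the two minimizations were proposed as general principles and the origin of the equality was left open (see also \cite{af}). Later sum rules for $\Delta a$ \cite{ks,hm} are insensitive to improvement terms, so they do not select one. The integral (\ref{flow}) was re-examined in \cite{pz}, and the central charges of higher-derivative fields are now known \cite{os,dowker}. As far as I know, the variational problem has not been solved in general and the equality has not been explained.

I obtain the following results, for fields of arbitrary order.

$i$) The flow obtained by Kaluza--Klein (KK) reduction of the conformal theory has $\Delta a'=\Delta c$. The two quantities are the same one-loop integral.

$ii$) This flow and its stress tensor make $\Delta a'$ stationary under every change of the improvement terms and of the trajectory.

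$iii$) For scalars the stationarity condition fixes all improvement terms uniquely. The two minimum principles of \cite{inv} fail, however, and must be read as stationarity principles.

Trading a mass for extra components of the loop momentum is a standard device for amplitudes \cite{bm}. Continuation in the dimension has also been used to compute total-derivative anomalies \cite{bo}.

Section 2 states the solution and section 3 derives it. Section 4 contains checks and the counterexample to the minimum principles. Uniqueness is proved in the appendix.

\section{Solution of the variational principle}

I consider a real scalar with $2n+2$ derivatives or a Dirac spinor with $2n+1$ derivatives, in Euclidean dimension $d\geq3$. I assume $\nu>n$, which makes (\ref{flow}) convergent. In even dimensions this is the whole range in which the conformally covariant operators of \cite{gz,gmp} are defined.

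Let $p_1,p_2$ be the momenta on the legs of a bilinear vertex, and set
\[
\mu=m^2,\quad P_i=(p_i,m),\quad x=P_1^2,\quad y=P_2^2,\quad q=p_1-p_2,\quad s=q^2,\quad u=s-x-y .
\]
At $q=0$ I write $x=y=z$. For spinors $\slashed P=\slashed p+m\gamma_*$, where $\gamma_*^2=1$ and $\gamma_*$ anticommutes with the Dirac matrices. A redefinition of $\bar\psi$ gives the usual mass term. In odd $d$ this notation uses two irreducible spinors. All couplings preserve parity, and $(a)_j=\Gamma(a+j)/\Gamma(a)$.

\medskip
{\bf Trajectories.} The actions are $\frac12\int\varphi K\varphi$ and $\int\bar\psi K\psi$, with
\begin{equation}
\begin{aligned}
K&=z^{n+1}+\sum_{j=1}^{n+1}\epsilon_j\,\mu^jz^{n+1-j} &&\text{(scalar)},\\
K&=\slashed P z^n+\sum_{j=1}^{n}\epsilon_j\,\slashed P\mu^jz^{n-j}+\sum_{j=0}^{n}\epsilon_j'\,m\gamma_*\mu^jz^{n-j} &&\text{(spinor)}.
\end{aligned}
\end{equation}
These are the most general relevant quadratic deformations. At $\epsilon=0$ all masses are equal. For small $\epsilon$ the infrared theory is empty, so $\Delta c$ is the central charge of the massless field.

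\medskip
{\bf Improvement terms.} An embedding in external gravity is the conformally covariant operator plus covariant terms that carry positive powers of $m$. Up to field equations, $\Theta=-\varphi\,\theta\,\varphi$ or $-\bar\psi\,\theta\,\psi$, where the vertex $\theta$ is a polynomial that vanishes at $m=0$. A constant Weyl factor only rescales $m$, so
\begin{equation}
\theta|_{q=0}=\mu\,\partial_\mu K\quad\text{(scalar)},\qquad \theta|_{q=0}=m\,\partial_mK\quad\text{(spinor)}, \label{zero}
\end{equation}
at fixed $p$. Hence every improvement vertex vanishes at $q=0$.

For the scalar, the improvement vertices are exactly the polynomials of degree $n+1$ in $x,y,s,\mu$ that are symmetric in $x,y$, divisible by $\mu$ and zero at $q=0$. Indeed, such a polynomial is a combination of multiples of $s$ and $(x-y)^2$, and both arise from couplings to the Schouten tensor. I call its coefficients $\eta$. Couplings to the Weyl tensor do not affect $\Theta$ and are invisible to the criterion.

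\medskip
{\bf The Kaluza--Klein embedding.} Write the conformal operator in terms of covariant derivatives and curvatures, and freeze its numerical coefficients at their $d$-dimensional values. Evaluate it on the product of the background with a line, and restrict it to fields of momentum $m$ along the line. This is an embedding of the trajectory $\epsilon=0$. Its trace involves the polynomials
\begin{equation}
A_n=\sum_{a+b+l=n}\frac{(n-a)!\,(n-b)!}{a!\,b!\,l!}\,\frac{x^ay^b(-s)^l}{(1-\nu)_l},\qquad A_{-1}=0, \label{A}
\end{equation}
which reduce to $(n+1)z^n$ at $q=0$.

\medskip
{\bf Theorem.} {\it Let $d\geq3$ and $d>2n$.

(a) The trace vertices of the KK embedding are
\begin{equation}
\bar\theta=\mu A_n\quad\text{(scalar)},\qquad \bar\theta=m\left(A_n\gamma_*+A_{n-1}\slashed P_1\gamma_*\slashed P_2\right)\quad\text{(spinor)}. \label{sol}
\end{equation}

(b) They give $\Delta a'=\Delta c$. The common values are, respectively,
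\begin{equation}
(n+1)\frac{(\nu+2)_n}{(1-\nu)_n},\qquad \frac{{\rm tr}\,1}{2}\,\frac{(\nu+2)_{n-1}}{(1-\nu)_n}\left[\nu(2\nu+1)-(2n+1)^2\right]. \label{values}
\end{equation}

(c) At the KK embedding, the first derivatives of $\Delta a'$ with respect to all improvement coefficients and all $\epsilon_j,\epsilon_j'$ vanish.

(d) For the scalar, the Hessian of $\Delta a'$ with respect to $\eta$ is non-degenerate. It is positive for $n=1$ and indefinite for every $n\geq2$.}

\medskip
Since $\Delta a'$ is quadratic in $\eta$, for the scalar the criterion of \cite{note} has exactly one solution $\bar\eta$ on each trajectory with small $\epsilon$. Moreover, $\Delta a'(\bar\eta)=\Delta c+O(\epsilon^2)$.

\section{Derivation}

I abbreviate $A=A_n$ and $A'=A_{n-1}$.

\medskip
{\bf The vertices.} Perturb the inverse metric by $\zeta^\alpha\zeta^\beta e^{iqX}$, with $\zeta^2=\zeta\cdot q=0$. The massless operators change by
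\begin{equation}
(\zeta\cdot p)^2A,\qquad \tfrac12(\zeta\cdot p)\left(A\slashed\zeta+A'\slashed p_1\slashed\zeta\slashed p_2\right). \label{tt}
\end{equation}
This follows from their definition \cite{gz,gmp} as obstructions to solving the Laplace and Dirac equations of a Poincar\'e--Einstein metric in powers of the radial coordinate $\rho$. Put $\Phi_b(x)={}_0F_1(;b;x\rho^2/4)$, which is needed only through order $\rho^{2n}$. The metric perturbation has profile $\Phi_{1-\nu}(s)$, and the unperturbed scalar solution is $\rho^{\nu-n-1}\Phi_{-n}(x)$. By Green's identity, the obstruction changes by the residue at $\rho=0$ of the bulk cubic coupling. The residue is proportional to
\[
[\rho^{2n}]\;\Phi_{-n}(x)\,\Phi_{-n}(y)\,\Phi_{1-\nu}(s)=\frac{(-1/4)^n}{n!^2}A_n .
\]
The two components of the spinor solution are $\Phi_{-n}(x)$ and $-\rho\slashed p\,\Phi_{1-n}(x)/(2n)$, times $\rho^{\nu-n-1/2}$. They enter Green's identity with opposite signs and give the two spinor terms in (\ref{tt}). The normalization is fixed at $q=0$.

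Now consider the full stress tensor, with frozen coefficients. Conformal invariance says that the contraction of its indices vanishes, up to field equations, when $\delta_{\alpha\beta}$ is traced to $d$. In the reduced theory the momenta are $P_i$, but the trace runs over $d$ directions only. The tensor $\delta_{\alpha\beta}$ still gives $d$, and $q$ has no extra component. The trace therefore lacks only the extra component of the terms that contain neither $\delta_{\alpha\beta}$ nor $q_\alpha$. These are the terms kept in (\ref{tt}). Substituting $\zeta\cdot p\to m$, $\slashed\zeta\to\gamma_*$, $p_i\to P_i$ and normalizing with (\ref{zero}) proves (a).

\medskip
{\bf Flow integrals.} Let $I[F]$ be the value of (\ref{flow}) for a correlator with Fourier transform $2\int d^dp\,F/(2\pi)^d$. Then
\[
\Delta a'=I\!\left[\frac{\theta^2}{K_1K_2}\right]\quad\text{(scalar)},\qquad \Delta a'=-\frac12 I\!\left[{\rm tr}\,K_1^{-1}\theta K_2^{-1}\theta^\dagger\right]\quad\text{(spinor)}.
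\]
Introduce Schwinger parameters $\tau_1=Tw$ and $\tau_2=T\bar w$, with $\bar w=1-w$, and put $\tau=Tw\bar w$. The product of two heat kernels is $(4\pi T)^{-\nu}$ times the heat kernel at time $\tau$. The $|X|^d$-moment of the latter is $(4\tau)^\nu\Gamma(2\nu)/\Gamma(\nu)$, and $s$ acts on it as $-\partial_\tau$. Thus
\begin{equation}
I\!\left[\mu^js^\sigma\!\int d^2\tau\,k\,e^{-\tau_1x-\tau_2y}\right]={\cal N}(-\nu)_\sigma\,\mu^j\!\int d^2\tau\,k\,T^{-\nu}e^{-\mu T}\tau^{\nu-\sigma} \label{kernel}
\end{equation}
for a kernel $k(\tau_1,\tau_2)$. Here $d^2\tau=d\tau_1d\tau_2$, ${\cal N}=1/{\rm B}(\nu+1,\nu+1)$, and B is the Beta function. In particular, for $j+\sigma=a+b$,
\begin{equation}
I\!\left[\frac{\mu^js^\sigma}{x^ay^b}\right]={\cal N}\,\frac{(j-1)!\,(-\nu)_\sigma}{\Gamma(a)\Gamma(b)}\,{\rm B}(\nu+j-a,\nu+j-b). \label{moment}
\end{equation}
Terms with $a\leq0$ or $b\leq0$ are contact terms and give zero.

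Every monomial in the $\epsilon$-expansion of $\Delta a'$ has $j\geq1$ and $a,b\leq n+j$, so its integral converges absolutely. The expansion converges for small $\epsilon$, because the resummed kernel grows more slowly than $e^{\mu T}$. Formula (\ref{moment}) is rational in $\nu$, so identities among flow integrals need only be proved for generic large $\nu$.

\medskip
{\bf Origin of the relation $\Delta a'=\Delta c$.} In the massless theory, let $\varpi$ be the squared projection of the loop momentum on $\kappa$ directions orthogonal to $q$. With Schwinger parameters, the momentum integral of $\varpi^j$ gives $(\kappa/2)_j\,T^{-\nu-j}e^{-s\tau}$. The $T$-integral then gives $\Gamma(\sigma-\nu)$, and the $w$-integral gives the Beta function of (\ref{moment}). Hence
\begin{equation}
\int\frac{d^dp}{\pi^\nu}\,\varpi^jF(p_1^2,p_2^2,s)=\frac{\Gamma(-\nu)\,s^\nu}{\cal N}\,\frac{(\kappa/2)_j}{(j-1)!}\;I\!\left[\mu^jF(x,y,s)\right] \label{shift}
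\end{equation}
for $F$ of degree $-j$. In even $d$ the pole of $\Gamma(-\nu)s^\nu$ is a contact term and leaves the usual logarithm. This identity equates a conformal two-point function with a massive flow integral.

The charge $c$ is measured by the correlator of (\ref{tt}) with its conjugate. Choose $\zeta\cdot\bar\zeta=2$, so that $|\zeta\cdot p|^2=\varpi$ with $\kappa=2$. Up to a universal factor, (\ref{shift}) is then the substitution $\varpi^j\to j\mu^j$. Omitting factors common to the two columns, the numerators are
\begin{equation}
\begin{array}{lcc}
& \langle TT\rangle\ \text{at}\ m=0 & \langle\Theta\Theta\rangle\\[3pt]
\text{scalar:}& \varpi^2A^2 & \mu^2A^2\\[3pt]
\text{spinor:}& \varpi\left[(2\varpi+u)\,Q+4xyAA'\right]\quad & \mu\left[\omega\,Q+2xyAA'\right]
\end{array} \label{table}
\end{equation}
where $Q=A^2+xyA'^2$ and $\omega=2\mu+u/2$. In both rows the substitution turns the first entry into twice the second. So $\Delta a'/\Delta c$ is the same for all these theories. It equals one for the ordinary scalar, which proves the equality in (b).

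\medskip
{\bf Stationarity under improvements.} Let $g(x,y,s,\mu)$ be a homogeneous polynomial of degree $n+1$, and set $I_n[g]=I[\mu A_ng/(xy)^{n+1}]$. I claim that
\begin{equation}
\begin{aligned}
I_n[g]={}&\nu R_n\int_0^1dt\,(1-t)^{\nu-1}g(1,1,0,t)\\
&+(-1)^{n+1}\nu{\cal N}\int_0^1dw\,(w\bar w)^{\nu-n-1}g(\bar w^2,w^2,1,0),
\end{aligned}\label{rep}
\end{equation}
where $R_n=(\nu+1)_{n+1}/(1-\nu)_n$. The first term sees only the value at $q=0$, and sends $t^j$ to $R_nE_j$, with $E_j=j!/(\nu+1)_j$. I write $R=R_n$ and $R'=R_{n-1}$, and note that
\begin{equation}
(\nu+j)E_j=jE_{j-1},\qquad (n-\nu)R=(\nu+n+1)R'. \label{ER}
\end{equation}

To prove (\ref{rep}), observe from (\ref{A}) that the kernel of $A_n/(xy)^{n+1}$ is the Laguerre polynomial
\[
T^n\sum_{l=0}^n\frac{(-s\tau)^l}{l!\,(n-l)!\,(1-\nu)_l}.
\]
Take $g=\mu^ix^ay^bs^\sigma$. Up to contact terms, $x$ and $y$ act on kernels as $\partial_1=\partial/\partial\tau_1$ and $\partial_2=\partial/\partial\tau_2$. Then (\ref{kernel}) gives
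\[
I_n[g]=-\nu{\cal N}\mu^{i+1}\!\int d^2\tau\,T^{-\nu}e^{-\mu T}\tau^{\nu-\sigma}\sum_{l=0}^n\frac{(-1)^l\,(l+1-\nu)_{\sigma-1}\,\chi(l)}{l!\,(n-l)!}.
\]
Here $\chi(l)=\tau^{-l}\partial_1^a\partial_2^b(T^n\tau^l)$ is a polynomial in $l$ of degree $a+b$, with leading coefficient $T^n\tau^{-a-b}\bar w^{2a}w^{2b}$. The sum is an $n$th finite difference. It annihilates polynomials of degree less than $n$, sends $l^n$ to $(-1)^n$, and sends $1/(l-\nu)$ to $1/(-\nu)_{n+1}$.

The polynomial part of $(l+1-\nu)_{\sigma-1}\chi(l)$ has degree $n-i$. It contributes only for $i=0$, and gives the second term of (\ref{rep}). A pole at $l=\nu$ occurs only for $\sigma=0$, and gives
\[
\frac{{\cal N}\mu^{i+1}}{(1-\nu)_n}\int d^2\tau\,T^{-\nu}e^{-\mu T}\,\partial_1^a\partial_2^b(T^n\tau^\nu).
\]
Insert $T^{-\nu}e^{-\mu T}=\int_\mu^\infty dz\,(z-\mu)^{\nu-1}e^{-zT}/\Gamma(\nu)$ and integrate by parts. There are no boundary terms, since $\nu>n$. Using ${\cal N}\int d^2\tau\,T^n\tau^\nu e^{-zT}=\Gamma(n+\nu+2)z^{-n-\nu-2}$ and $t=\mu/z$, we obtain the first term of (\ref{rep}).

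For the scalar, a change $f$ of the vertex changes $\Delta a'$ by $2I_n[f]$ to first order. An improvement vertex vanishes at $q=0$ and at $\mu=0$, so $I_n[f]=0$. Also $\Delta a'=I_n[\mu A]=(n+1)RE_1$, which is the first value in (\ref{values}).

The spinor with $n=0$ has no parameter except $m$, and (\ref{moment}) gives (\ref{values}) directly. For $n\geq1$, the general vertex is
\[
f=f_1m\gamma_*+f_2\slashed P_1+f_3\slashed P_2+f_4m\slashed P_1\gamma_*\slashed P_2 ,
\]
and evaluating the trace gives
\begin{equation}
\frac{I[{\rm tr}\,K_1^{-1}\bar\theta K_2^{-1}f^\dagger]}{{\rm tr}\,1}=I_n[\omega f_1+xf_2+yf_3+xyf_4]+I_{n-1}[f_1+f_2+f_3+\omega f_4]. \label{pair}
\end{equation}
The coefficients $f_2,f_3$ are divisible by $\mu$. At the point $(\bar w^2,w^2,1,0)$ we have $\omega=w\bar w$ and $xy=\omega^2$. The first argument in (\ref{pair}) is then $w\bar w$ times the second, and the $w$-integrals of (\ref{rep}) cancel. What remains depends only on $f|_{q=0}$, so it vanishes for improvement terms. For $f=\bar\theta$ it equals $R[2(n+1)E_1-1]+R'[2nE_1+1]$, which gives the second value in (\ref{values}).

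\medskip
{\bf Stationarity under changes of trajectory: scalars.} Set $s=1$, with powers of $s$ restored by dimension counting, and allow $\sigma<0$ in (\ref{moment}). Define
\[
\lambda=u^2-4xy,\qquad v=1+x-y,\qquad \xi=\mu/x,
\]
\[
V=x(1-x+y)\partial_x-y(1+x-y)\partial_y+2(y-x)\mu\partial_\mu ,
\]
where $x,y,\mu$ are now independent variables. Put $\alpha=\nu+j-a$, $\beta=\nu+j-b$, $D=\alpha+\beta$ and $C=\sigma-1-\nu$. Multiplying the monomial in (\ref{moment}) by $x$, $y$, $\mu$ or $\lambda$ multiplies its integral by
\[
\frac{\alpha(C+\beta)}{CD},\qquad\frac{\beta(C+\alpha)}{CD},\qquad\frac{j\alpha\beta}{CD(D+1)},\qquad-\frac{(4\nu+4j-2)\alpha\beta}{CD(D+1)},
\]
respectively. Consequently
\begin{align}
I[VF+2\nu(y-x)F]&=0, \label{ibp}\\
j\,I[\lambda\mu^jG(x,y)]&=-(4\nu+4j-2)\,I[\mu^{j+1}G(x,y)]. \label{ibp2}
\end{align}
Comparing coefficients in (\ref{A}) gives
\begin{equation}
VA_n=(n-\nu)(y-x)A_n+\nu(y^{n+1}-x^{n+1}). \label{VA}
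\end{equation}
The other identities needed are
\begin{gather*}
Vu=(y-x)u,\qquad V(xy)=2(y-x)xy,\qquad V\xi=-v\xi,\\
Vv=u-\lambda=2x+(y-x)v,\qquad v^2=\lambda+4x .
\end{gather*}

Apply (\ref{ibp}) to $\mu Ag/(xy)^{n+1}$, with $g=\mu^ix^ay^b$ and $i+a+b=n+1$. The last term of (\ref{VA}) produces only contact terms, and we find
\begin{equation}
I_n[vg]=\frac{\nu+1+i+a-b}{\nu+1+i}\,I_n[g]. \label{vg}
\end{equation}
For $i=0$, inserting $v=2\bar w$ in the $w$-integral of (\ref{rep}) produces the same factor. That term of (\ref{rep}) therefore keeps its form for $vg$.

Let $N_j=I[\mu^2A^2\xi^j/(xy)^{n+1}]$. Apply (\ref{ibp}) to $\mu A^2\xi^j(v+1/j)/(xy)^{n+1}$, and use (\ref{ibp2}) and (\ref{vg}). For $1\leq j\leq n+1$ the result is
\begin{align*}
(2\nu+2j+1)N_j-(2j+1)N_{j-1}&=\nu I_n\!\left[\mu^jx^{n+1-j}(v+1/j)\right]\\
&=\nu RE_j\left(\frac1j+\frac{\nu+n+2}{\nu+j+1}\right).
\end{align*}
Starting from $N_0=(n+1)RE_1$, induction with (\ref{ER}) gives
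\begin{equation}
N_j=R\left[jE_j+(n+1-j)E_{j+1}\right]. \label{N}
\end{equation}
The propagators contribute $-2N_j$ to $\partial\Delta a'/\partial\epsilon_j$. By (\ref{zero}), the vertex changes at $q=0$, $z=1$, $\mu=t$ by $jt^j+(n+1-j)t^{j+1}$. By (\ref{rep}) and (\ref{N}) this contributes $+2N_j$. The sum vanishes, which proves (c) for scalars.

\medskip
{\bf Stationarity under changes of trajectory: spinors.} Let $N_j'$ be $N_j$ with $n$ replaced by $n-1$, and define
\[
F_1=\frac{uA^2}{(xy)^{n+1}},\qquad F_2=\frac{uA'^2}{(xy)^n},\qquad F_3=\frac{2AA'}{(xy)^n},\qquad L_j[F]=I[\mu F\xi^j].
\]
I give the derivatives of $\Delta a'$ in units of $-{\rm tr}\,1$.

For $\epsilon_j$, the vertex changes at $q=0$ by $f_1=t^j$ and $f_2+f_3=2jt^j+2(n-j)t^{j+1}$. By (\ref{pair}) this contributes $2N_j+2N_j'+(R'-R)E_j$. The propagator changes by $-\xi^jK_1^{-1}$. By (\ref{table}) this contributes $-2N_j-2N_j'-\frac12L_j[F_1+F_2+2F_3]$.

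For $\epsilon_j'$, the vertex changes by $f_1=(2j+1)t^j+2(n-j)t^{j+1}$. By (\ref{pair}), (\ref{N}) and (\ref{ER}), this contributes $W_j-2(\nu+1)RE_{j+1}$, where $W_j=4N_{j+1}-N_j+N_j'$. The propagator changes by $\xi^j(m\gamma_*-2\xi\slashed P_1)/x^{n+1}$. Using
\[
{\rm tr}\,[m\gamma_*\bar\theta\slashed P_2\bar\theta^\dagger]=\mu^2\left[A^2+2yAA'+y(2\omega-x)A'^2\right]{\rm tr}\,1,
\]
we find that this contributes $-W_j-L_{j+1}[F_1+F_3]$.

It remains to prove
\begin{equation}
L_j[F_1+F_2+2F_3]=2(R'-R)E_j,\qquad L_{j+1}[F_1+F_3]=-2(\nu+1)RE_{j+1}, \label{goal}
\end{equation}
for $0\leq j\leq n$. Applying (\ref{ibp}) and (\ref{ibp2}) to $F_i\,\xi^jv$ gives
\[
(2\nu+2j-1)L_j[F_i]-(2j-1)L_{j-1}[F_i]=\nu S_i,
\]
with
\begin{gather*}
S_1=I_n[\mu^{j-1}x^{n+1-j}uv],\qquad S_2=I_{n-1}[\mu^{j-1}x^{n-j}uv],\\
S_3=I_{n-1}[\mu^{j-1}x^{n+1-j}v]+I_n[\mu^{j-1}x^{n+1-j}yv].
\end{gather*}
For $j\geq2$, in the range needed, (\ref{rep}) and (\ref{vg}) give $S_i=\ell_iE_j/j$, where
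\[
\ell_1=-2(\nu+n+1)R,\qquad \ell_2=-2(\nu+n)R',\qquad \ell_3=2nR .
\]
The sequence $\ell_iE_j$ solves this recursion. Moreover, $\ell_1+\ell_2+2\ell_3=2(R'-R)$ and $\ell_1+\ell_3=-2(\nu+1)R$. So only the initial values in (\ref{goal}) have to be checked.

The first relation holds at $j=0$ by (\ref{rep}), with the $w$-integrals cancelling as in (\ref{pair}). They also cancel in $S_1+S_2+2S_3$ at $j=1$, because $x(u+2y)=w\bar w\,(u+2x)$ at $(\bar w^2,w^2,1,0)$. This proves the first relation, hence stationarity in all $\epsilon_j$.

Finally, $\Delta a'$ is independent of $m$, and $m\partial_mK$ is the deformation with $\epsilon_0'=1$ and $\epsilon_1=2n$. Hence $\Delta a'$ is stationary in $\epsilon_0'$. This is the second relation at $j=0$, and the recursion gives the remaining cases. The proof of (c) is complete.

\section{Checks and examples}

{\bf Four-derivative scalar in four dimensions.} This is the model of \cite{note}. For equal masses its trace vertex is $\theta=\mu[x+y+(3\eta-1)s]$, with $\eta$ normalized as in that paper. Since $A_1=x+y+s$ in $d=4$, the theorem gives $\bar\eta=2/3$. This is the coefficient of $m^2R$ produced by the term $-\frac23\nabla_\alpha R\nabla^\alpha$ of the Paneitz operator under reduction. Formula (\ref{moment}) gives
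\[
\Delta a'=-8+10(3\eta-2)^2,
\]
which is 120 times the $r\to1$ limit of the formula of \cite{note}, $r$ being the mass ratio.

The deformation parameter is $\epsilon_2\simeq-\ln^2r$. Part (c) therefore predicts that $\Delta a'(\bar\eta)$ has no term in $\ln^2r$. Expanding the closed expression of \cite{note} confirms this: in the present normalization it equals $-8+\frac4{35}\ln^4r+\cdots$.

\medskip
{\bf Central charges.} With $C_T=c\,d/(d-1)$, the first value in (\ref{values}) is the known central charge of the $\Box^{n+1}$ theory \cite{os}. The second reproduces the even-dimensional spinor values of \cite{dowker}, for example $C_T/{\rm tr}\,1=4,\,-36/7,\,44/7,\,52$ in $d=8$. Those results were obtained at the fixed point, so they test (b) independently.

\medskip
{\bf Three-derivative spinor.} Add the improvement vertex $\eta\,ms\gamma_*$ to $\bar\theta$. For equal masses, (\ref{moment}) gives
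\[
\Delta a'=\frac{{\rm tr}\,1}{2}\left[-\frac{d^2+d-18}{d-2}+(d+1)(d-2)(d-3)\,\eta^2\right].
\]
For $d\geq4$ the KK vertex is the minimum. For $d=3$ the integral does not depend on $\eta$, and the criterion fixes nothing. Part (d) therefore cannot be extended to all spinors.

\medskip
{\bf Six-derivative scalar in six dimensions.} Here $\Delta c=45$ and $A_2=x^2+xy+y^2+s(x+y)+s^2$. Take $K=z^3+\epsilon\mu^2z$. The squared masses are $\mu$ and $\mu(1\pm\sqrt{-\epsilon})$, which are positive for $-1<\epsilon<0$. The most general vertex compatible with (\ref{zero}) is
\[
\theta=\mu\left[A_2+\epsilon\mu(x+y+\mu)+\eta_1s^2+\eta_2s(x+y)+\eta_3s\mu+\eta_4(x-y)^2\right].
\]
To second order in $\epsilon$ and $\eta$, formula (\ref{moment}) gives
\[
\Delta a'=45+\frac{64}9\epsilon^2+2\epsilon\,{\bf b}\cdot\eta+\eta^TH\eta,
\]
\begin{equation}
{\bf b}=\begin{pmatrix}21\\-24\\-9\\-3\end{pmatrix},\qquad
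H=\begin{pmatrix}0&-70&-14&-14\\-70&98&28&14\\-14&28&9&4\\-14&14&4&6\end{pmatrix}. \label{H}
\end{equation}
The coefficient $64/9$ is the sum of $123/11$ from the vertices, $-246/11$ from the mixed terms and $1811/99$ from the propagators. The vector ${\bf b}$ is the sum of $(37,-29,-13,-3)$ from the vertices and $(-16,5,4,0)$ from the propagators.

Since $\det H=-35280$, the integral is unbounded below as a function of $\eta$. Its unique stationary point is $\bar\eta=\epsilon\,(\frac4{21},\frac1{12},1,\frac1{12})+O(\epsilon^2)$, where
\begin{equation}
\Delta a'(\bar\eta)=45-\frac5{36}\,\epsilon^2+O(\epsilon^3).
\end{equation}
This is smaller than $\Delta c$ for small $\epsilon\neq0$. The minimum principle over the trajectories thus fails as well.

\section{Conclusions}

For gaussian scalars and spinors of any order, the stress tensor obtained by dimensional reduction satisfies the criterion of \cite{note}. Its trace is built from the same polynomials as the spin-2 vertex of the conformal theory, and this is why $\Delta a'=\Delta c$. The same construction accounts for the special role of equal masses. Stationarity holds in general, while the minimum property seen at low order does not. Uniqueness holds for all scalars and fails for a spinor in three dimensions. The proofs use the one-loop form of the correlators, and I make no claim about interacting flows.

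\section{Appendix. The Hessian of the scalar theory}

Here I prove (d). Let $k=n+1\geq2$ and $P=(P_1+P_2)/2$. The Hessian is twice the form $H(f,g)=I[fg/(xy)^k]$, which is rational in $\nu$ and finite for $\nu>n$. A basis of improvement vertices is
\begin{equation}
s^{i-r}(P\cdot q)^{2r}\mu^{l-r}(P^2)^h,\qquad i+l+h=k,\quad i,l\geq1,\quad h\geq0,\quad 0\leq r\leq\min(i,l-1). \label{basis}
\end{equation}
The block with given $(i,l)$ has size $\min(i+1,l)$.

\medskip
{\bf Reduction to the conformal theory.} Take $d$ large and odd. Reinterpret $P$ as a momentum of the massless $d$-dimensional theory, and $\mu$ as the variable $\varpi$ of (\ref{shift}). Let $\bar f$ be the average of $f$ over the rotations that fix $q$, and set
\[
H_\kappa(f,g)=\frac{\cal N}{\Gamma(-\nu)s^\nu}\int\frac{d^dP}{\pi^\nu}\,\frac{(f-\bar f)(g-\bar g)}{(xy)^k}.
\]
This form vanishes on polynomials independent of $\mu$. The average of $\mu^j$ is $P_\perp^{2j}(\kappa/2)_j/(\nu-\frac12)_j$, where $P_\perp$ is the component orthogonal to $q$. By (\ref{shift}), $H_\kappa$ is polynomial in $\kappa$ and rational in $\nu$, and
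\[
H_\kappa=\frac\kappa2H+O(\kappa^2).
\]

Replace the factor multiplying $(P^2)^h$ in (\ref{basis}) by its harmonic projection $Y$, of degree $\ell=2l$ in $P$. Then add total derivatives to complete $(P^2)^hY$ to a component of the bilinear primary of spin $\ell$ and dimension $\Delta=d-2i$. The first step adds terms with smaller $l$ and the same $i$. The second adds terms with larger $i$. Modulo polynomials independent of $\mu$, the change of basis is therefore triangular with unit diagonal. Its coefficients are polynomial in $\kappa$ and rational in $\nu$. Different primaries are orthogonal, so $H_\kappa$ becomes block diagonal.

\medskip
{\bf The blocks.} I use two known formulas, dropping positive constants independent of $\nu$. For a unit-normalized generalized free field of dimension $\delta$, the squared operator-product coefficient of this primary is \cite{fk}
\[
\frac{(\delta-\nu+1)_h^2\,(\delta)_{\ell+h}^2}{(\ell+\nu)_h\,(2\delta+h-2\nu+1)_h\,(2\delta+2h+\ell-1)_\ell\,(2\delta+h+\ell-\nu)_h}.
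\]
The Fourier transform of a unit-normalized two-point function of even spin $\ell$ acts on the component of spin $J$ under the rotations fixing $q$ as \cite{dobrev}
\[
\pi^\nu\,\frac{\Gamma(\nu-\Delta)}{\Gamma(\Delta+\ell)}\,(\Delta-1)_J\,(d-\Delta-1+J)_{\ell-J}\,(s/4)^{\Delta-\nu}.
\]
In our case $\delta=\nu-k$, and each propagator carries a factor $\Gamma(\delta)/\pi^\nu$. By Taylor expansion, the primary with leading vertex $(P^2)^hY$ enters the product of two fields with a coefficient proportional to $1/(\nu+\ell)_h$. The contraction of two traceless tensors is proportional to $(\nu)_\ell\,(Y,Y')$, where $(Y,Y')$ is the average of $YY'$ over the unit sphere. Combining these factors at $s=1$, the block $(i,l)$ is a positive constant times
\begin{equation}
Z_{il}\;(\nu)_{\ell+h}\,\frac{{\rm B}(\nu+l-i,\nu+l-i)}{{\rm B}(\nu+1,\nu+1)}\sum_{J=2,4,\ldots,\ell}\frac{(2i-1+J)_{\ell-J}}{(\Delta-1+J)_{\ell-J}}\,(Y_J,Y_J'), \label{block}
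\end{equation}
where $Y_J$ is the spin-$J$ component of $Y$ and
\[
Z_{il}=\frac{(-\nu)_{2i}}{(2i+1-\nu)_h}.
\]

This is a rational identity, valid for all large odd $d$ and $1\leq\kappa\leq d-2$. It therefore holds for real $\nu$ and $\kappa$. The spin decomposition is then the expansion in Jacobi polynomials of $t=\mu/P_\perp^2$, with weight $t^{\kappa/2-1}(1-t)^{\nu-(3+\kappa)/2}$.

At $\kappa=0$ the harmonic projection preserves divisibility by $\mu$, and the polynomials $Y$ of a block remain independent. Hence $2(Y,Y')/\kappa$ tends to a convergent integral with a positive weight, whose $t$-dependence is $t^{-1}(1-t)^{\nu-3/2}$. The other factors in (\ref{block}), except $Z_{il}$, are finite and positive for $\nu>n$. So each block of $H$ is $Z_{il}$ times a matrix that is finite and positive definite for every real $\nu>n$.

\medskip
{\bf Cancellation of zeros and poles.} It follows that $\det H$ is $\prod Z_{il}^{\min(i+1,l)}$ times a finite positive function. This is non-zero when $\nu$ is not an integer. For an integer $\nu\geq k$, the factor $Z_{il}$ has

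$i$) a simple zero if $2i>\nu$, where $1\leq l\leq k-i$;

$ii$) a simple pole if $2i<\nu$ and $1\leq l\leq k+i-\nu$.

\noindent In both cases $l\leq i$, so the block has size $l$. The map $(i,l)\to(\nu-i,l)$ is a bijection between the two sets. Zeros and poles cancel, and $\det H\neq0$ for all real $\nu>n$.

The signature is therefore independent of $\nu$. At large $\nu$ the sign of $Z_{il}$ is $(-1)^h$, so the number of negative directions is the sum of $\min(i+1,l)$ over the blocks with odd $h$. The block $(k-1,1)$ is positive, and it is the only one for $k=2$. For $k\geq3$ the block $(k-2,1)$ is negative. This proves (d).

For $k=3$, in the basis of section 4, formula (\ref{block}) gives
\[
\det H=-6\nu(\nu-1)^3(\nu-2)(2\nu-1)(2\nu+1)^2,
\]
with the constant fixed by the large-$\nu$ limit of (\ref{moment}). At $\nu=3$ this is $-35280$, in agreement with (\ref{H}).

\end{document}
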